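# Inverting the Poisson transform on a tree by Green's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bux, Hilgert and Weich proved that the Poisson transform on a tree of bounded degree is a bijection from finitely additive boundary measures onto the solutions of a Laplace equation with potential. They also proved that solutions of moderate growth correspond to bounded functionals on Hölder functions. We give a short proof of both theorems from one formula, which defines the boundary value directly on test functions. The formula inverts the transform because the operator is symmetric, and it gives the Hölder extension because it still converges on Hölder functions.

## 1. The theorems

Let $X$ be a locally finite tree with root $o$. Leaves are allowed. Write $|x|=d(o,x)$, let $q_x+1$ be the degree of $x$, and let $x^-$ be the parent of $x\ne o$.

The boundary $\Omega$ is the set of *rays*, meaning infinite non-backtracking paths starting at $o$. Let $\Omega_x$ be the set of rays through $x$. For vertices or rays $\xi,\eta$, let $|\xi\wedge\eta|$ be the number of edges shared by their paths from $o$.

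The sets $\Omega_x$ form a basis of clopen sets for a compact topology on $\Omega$. Their indicators therefore span the space $\mathcal D$ of locally constant functions $\Omega\to\mathbb C$. A finitely additive complex measure $\mu$ on the clopen sets is the same thing as a linear functional on $\mathcal D$, via $\mu(\varphi)=\sum_c c\,\mu(\varphi^{-1}(c))$. Let $\mathcal D'$ be the space of these measures.

Fix $z\in\mathbb C$ with $z^2\notin\{0,1\}$, and put $\kappa=z^{-1}-z\neq0$. Define

$$
Lf(x)=\sum_{y\sim x}f(y)-\Big(z+\frac{q_x}{z}\Big)f(x),\qquad
p_x(\omega)=z^{2|x\wedge\omega|-|x|},\qquad
P\mu(x)=\mu(p_x).
$$

The function $p_x$ depends only on the first $|x|$ edges of $\omega$, so it lies in $\mathcal D$. In the notation of [BHW], its exponent is the horocycle bracket $\langle x,\omega\rangle$, the map $P$ is the Poisson transform $P_z$, and $\ker L=\mathcal E_{\chi(z)}$.

A *flow* is a function $m:X\setminus\{o\}\to\mathbb C$ with $m(x)=\sum_{y^-=x}m(y)$ for all $x\ne o$. The flows form the space called $L(\mathfrak E_o)$ in [BHW].

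**Theorem 1** ([BHW, Theorem 4.7]). *The map $P:\mathcal D'\to\ker L$ is a linear bijection. If $f=P\mu$, then $\mu(\Omega)=f(o)$ and*

$$
\mu(\Omega_x)=\frac{zf(x)-f(x^-)}{(z^2-1)\,z^{|x|-1}}\qquad(x\neq o).\tag{1}
$$

*The right side of (1) defines a linear bijection from $\ker L$ onto the flows.*

For $0<\vartheta<1$, let $\mathcal F_\vartheta\supset\mathcal D$ be the space of Lipschitz functions on $\Omega$ for the metric $\vartheta^{|\omega\wedge\omega'|}$. Its norm $\|\varphi\|_\vartheta$ is the supremum norm plus the Lipschitz constant. As in [BHW], we write $\mu\in\mathcal F_\vartheta'$ if $\mu$ extends to a bounded functional on $\mathcal F_\vartheta$. A function $f$ has *moderate growth* if $|f(x)|\le AG^{|x|}$ for some $A,G>0$ and all $x$.

**Theorem 2** ([BHW, Theorem 5.13]). *Suppose $q:=\sup_x q_x<\infty$. Then $P\mu$ has moderate growth if and only if $\mu\in\mathcal F_\vartheta'$ for some $\vartheta\in(0,1)$.*

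## 2. Earlier proofs and what is new

Boundary representations on trees go back to Cartier [C]. For regular trees, Theorem 1 is due to Mantero and Zappa [MZ]; see also [FN]. Anantharaman and Sabri [AS] and Picardello and Woess [PW1, PW2] proved analogues on general trees, with kernels built from Green functions or from axiomatically given edge weights. Theorems 1 and 2 as stated are from [BHW], where bounded degree is assumed throughout.

The proofs in [AS, PW2, BHW] obtain surjectivity in the same way.

1. Define numbers by (1) or its analogue, and compute that they form a flow, treating the root separately.
2. Turn the flow into a measure.
3. Show that the transform of this measure is $f$, by induction, telescoping or propagation along edges.

For trees without leaves, later work gives a route through eigenfunctions of the non-backtracking edge operator, by combining [BHW2, Proposition 3.1] with [AFH, Proposition A]. These eigenfunctions are rescaled flows.

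For Theorem 2, [BHW] needs a second construction. Growth of $f$ is translated into growth of $\mu(\Omega_x)$ and back. An extension is then built as a limit of Riemann sums and shown to agree with $\mu$.

**The new proof** replaces the three steps and the second construction by one definition:

$$
\mu_f(\varphi)=\frac1\kappa\sum_{y\in X}f(y)\,L\tilde\varphi(y).\tag{$*$}
$$

Here $\tilde\varphi(y)$ is $z^{-|y|}$ times the value of $\varphi$ at a ray nearest to $y$. Additivity is automatic, because $(*)$ is linear in $\varphi$. The identity $P\mu_f=f$ takes one line, and the Hölder extension is the same series. Flows play no part in the bijectivity of $P$ or in Theorem 2. They appear only because the last sentence of Theorem 1 mentions them.

Section 5 adds an exact criterion for $\mu\in\mathcal F_\vartheta'$ at a fixed $\vartheta$, which I have not seen stated elsewhere.

The ingredients are classical. Identity (2) below is the known inversion of the exponential distance matrix of a tree [BLP]. Identity (4) is the usual source of (1) in the papers above. Expressing the Poisson kernel as a ratio of Green functions is Martin's construction, used on trees in [C]. Formula $(*)$ is a discrete counterpart of the inversion of the hyperbolic Poisson transform by Green's form, due to Bruggeman, Lewis and Zagier [BLZ]. None of these results is assumed below.

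## 3. Proof of Theorem 1

**The kernels.** Put $g_x(y)=z^{-d(x,y)}$. At a vertex $y\ne x$, stepping to the neighbour towards $x$ multiplies $g_x$ by $z$, and stepping to any of the other $q_y$ neighbours divides it by $z$. At $x$, all $q_x+1$ steps divide it by $z$. Hence

$$
Lg_x=\kappa\,\delta_x.\tag{2}
$$

The same count, with "towards $\omega$" in place of "towards $x$", shows that $L$ annihilates $y\mapsto p_y(\omega)$. Thus $P$ maps $\mathcal D'$ into $\ker L$.

The matrix of $L$ is symmetric, so $\sum f\,Lv=\sum v\,Lf$ whenever $v$ has finite support. This is Green's identity. Taking $v=u-g_x$ and using (2) gives

$$
\sum_y f(y)\,Lu(y)=\kappa f(x)\quad\text{if } Lf=0 \text{ and } u=g_x\text{ outside a finite set}.\tag{3}
$$

If $X$ is finite, then $u=0$ in (3) gives $\ker L=0$. Also $\Omega$ is empty and all flows vanish, so the theorems are trivial. Assume from now on that $X$ is infinite.

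**Injectivity.** We have $p_o=1$ and, for $x\neq o$,

$$
zp_x-p_{x^-}=(z^2-1)\,z^{|x|-1}\,\mathbf 1_{\Omega_x}.\tag{4}
$$

Indeed, on $\Omega_x$ the left side is $z^{|x|+1}-z^{|x|-1}$. Elsewhere it vanishes, because $|x\wedge\omega|=|x^-\wedge\omega|$. So the functions $p_x$ span $\mathcal D$, and $P$ is injective. Applying $\mu$ gives $\mu(\Omega)=f(o)$ and (1).

**Surjectivity.** For each vertex $y$, choose a ray $\omega_y$ through $y$. If there is none, put $\omega_y=\omega_{y^-}$. Then, for each $n$,

$$
|y\wedge\omega_y|\ge n\quad\text{for all but finitely many }y.\tag{5}
$$

This is obvious if $X$ has no leaves. In general, for all but finitely many $y$, the ancestor of $y$ at level $n$ exists and has infinitely many descendants. That ancestor lies on a ray by König's lemma, so $\omega_y$ passes through it.

For a function $\varphi$ on $\Omega$, put

$$
\tilde\varphi(y)=z^{-|y|}\varphi(\omega_y).
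$$

By (5) with $n=|x|$, for all but finitely many $y$ we have

$$
\tilde p_x(y)=z^{2|x\wedge y|-|x|-|y|}=g_x(y).
$$

So $L\tilde p_x$ has finite support, by (2). Since the $p_x$ span $\mathcal D$, the sum $(*)$ is finite for every $\varphi\in\mathcal D$ and defines $\mu_f\in\mathcal D'$. If $Lf=0$, then (3) with $u=\tilde p_x$ reads $\mu_f(p_x)=f(x)$. Thus $P\mu_f=f$, and $P$ is bijective.

**Restatement in terms of flows.** By (1), it remains to see that $\mu\mapsto(\mu(\Omega_x))_{x\ne o}$ is a bijection from $\mathcal D'$ onto the flows. Its values are flows by additivity. It is injective because the $\mathbf 1_{\Omega_x}$ with $x\ne o$ span $\mathcal D$.

Given a flow $m$, put $\mu(\varphi)=\lim_n\sum_{|y|=n}m(y)\varphi(\omega_y)$. For $\varphi=\mathbf 1_{\Omega_x}$ and large $n$, (5) shows that this is the sum of $m$ over the descendants of $x$ at level $n$, which is $m(x)$. So the limit exists on all of $\mathcal D$, and $\mu(\Omega_x)=m(x)$. ∎

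## 4. Proof of Theorem 2

Let $f=P\mu$, so that $\mu=\mu_f$. Put $M=\max(|z|,|z|^{-1})$.

Suppose $\mu\in\mathcal F_\vartheta'$. The function $p_x$ is bounded by $M^{|x|}$ and depends only on the first $|x|$ edges of a ray. Hence $\|p_x\|_\vartheta\le3(M/\vartheta)^{|x|}$, and $f(x)=\mu(p_x)$ has moderate growth.

For the converse, let $\varphi\in\mathcal F_\vartheta$. Subtracting $\varphi(\omega_y)Lg_o(y)$ from $L\tilde\varphi(y)$ and using (2) gives

$$
L\tilde\varphi(y)=\kappa\,\varphi(\omega_o)\,\delta_o(y)+\sum_{w\sim y}z^{-|w|}\big(\varphi(\omega_w)-\varphi(\omega_y)\big).
$$

The rays chosen for a vertex and for its parent either coincide or both pass through the parent. So each difference in the sum has modulus at most $\|\varphi\|_\vartheta\,\vartheta^{|y|-1}$. With $C=|\kappa|+(q+1)M/\vartheta$, this gives

$$
\sum_y|f(y)\,L\tilde\varphi(y)|\le C\,N_\vartheta(f)\,\|\varphi\|_\vartheta,
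\qquad N_\vartheta(f):=\sum_y|f(y)|\Big(\frac{\vartheta}{|z|}\Big)^{|y|}.\tag{6}
$$

Level $n$ has at most $2q^n$ vertices. If $|f(y)|\le AG^{|y|}$, then $N_\vartheta(f)$ is therefore finite for every $\vartheta<\min(1,|z|/(qG))$. For these $\vartheta$, the series $(*)$ is itself a bounded extension of $\mu$ to $\mathcal F_\vartheta$. ∎

## 5. Two supplements

The proofs of Theorems 1 and 2 are complete and do not depend on this section.

### The exact image at a fixed exponent

For fixed $\vartheta$, the necessary and the sufficient growth rates in [BHW, Lemma 5.11] differ by a factor $q$. The quantity in (6) gives an exact criterion.

**Theorem 3.** *Let $X$ be infinite with $q<\infty$. Let $0<\vartheta<1$ and suppose $\rho:=q\vartheta/|z|^2<1$. Then $\mu\in\mathcal F_\vartheta'$ if and only if $N_\vartheta(P\mu)<\infty$. On the $(q+1)$-regular tree, this equivalence fails whenever $\rho\ge1$.*

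*Proof.* Sufficiency is (6). For necessity, let $f=P\mu$ and let $S\subset X$ be finite. Choose numbers $a_x$ with $|a_x|=(\vartheta/|z|)^{|x|}$ and $a_xf(x)\ge0$, and put $\varphi=\sum_{x\in S}a_xp_x$.

Fix a ray $\omega$. At most $q^j$ vertices satisfy $|x\wedge\omega|=k$ and $|x|=k+j$. Each of them has $|a_xp_x(\omega)|=\vartheta^k(\vartheta/|z|^2)^j$. Hence

$$
\sum_{x:\ |x\wedge\omega|\ge n}|a_xp_x(\omega)|\le K\vartheta^n,\qquad K=\frac1{(1-\vartheta)(1-\rho)}.
$$

Taking $n=0$ gives $\|\varphi\|_\infty\le K$. If $|\omega\wedge\omega'|=n$, the terms with $|x\wedge\omega|<n$ cancel in $\varphi(\omega)-\varphi(\omega')$, and the remaining $x$ also satisfy $|x\wedge\omega'|\ge n$. So this difference has modulus at most $2K\vartheta^n$, and $\|\varphi\|_\vartheta\le3K$. If $\mu$ has an extension of norm $B$, then

$$
\sum_{x\in S}|f(x)|(\vartheta/|z|)^{|x|}=\mu(\varphi)\le3KB.
$$

Since $S$ was arbitrary, $N_\vartheta(f)\le3KB$.

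Finally, the Dirac mass $\delta_\omega$ lies in every $\mathcal F_\vartheta'$. On the regular tree, the vertices with $|x\wedge\omega|=0$ contribute $\sum_{j\ge0}\rho^j$ to $N_\vartheta(P\delta_\omega)$. This is infinite for $\rho\ge1$. ∎

### The limit formula

We also recover [BHW, Theorem 4.10]. Let $X$ be $(q+1)$-regular, with $|z|^2>q\ge1$, and let $f=P\mu$ and $x\neq o$. Let $s_n$ be $z^{-n}$ times the sum of $f$ over the descendants of $x$ at level $n$. For $n>|x|$, summing (1) over these descendants gives

$$
z^2s_n=q\,s_{n-1}+(z^2-1)\,\mu(\Omega_x).
$$

Since $|q/z^2|<1$, the sequence $s_n$ converges to the fixed point of this recursion. Therefore

$$
\mu(\Omega_x)=\frac{z^2-q}{z^2-1}\,\lim_{n\to\infty}s_n.
$$
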